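\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}

\title{Circle patterns $z^c$ on rhombic tilings: uniform asymptotics, embeddedness and rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The discrete power function $Z^c$, $0<c<2$, is studied on an arbitrary rhombic tiling of the plane. Its asymptotics, including the first correction term, is found with an error bound that depends only on $c$. The corresponding circle pattern is shown to be embedded in the cone of angle $2\pi c$ and to cover it. If the angles of the tiling are bounded away from zero, it is the only complete pattern with these intersection angles and this cone angle. The results apply in particular to all hexagonal patterns with constant angles and to Penrose tilings.
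\end{abstract}

\section{Introduction. Rhombic tilings and $z^c$}

Circle patterns with prescribed intersection angles serve as discrete conformal maps \cite{Sch,He}. One of the few infinite patterns that can be described exactly is the analog $Z^c$ of the power function, $0<c<2$. On the square grid with orthogonal circles it is immersed \cite{AB0} and embedded \cite{A}. Hexagonal $Z^c$ with constant angles was defined by Bobenko and Hoffmann \cite{BH}, who conjectured that it is embedded. Agafonov and Bobenko \cite{AB} proved that it is an immersion.

The definition was carried over to quasicrystallic rhombic tilings, those with finitely many edge directions, in \cite{BMS}. B\"ucking \cite{Bu1} treated embeddedness in that setting, and proved rigidity of $Z^c$ for the orthogonal square grid and for certain classes of quasicrystallic tilings. Rigidity theorems for infinite patterns without a cone point are given in \cite{He,Bu2,GYZ}.

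Less is known about the behavior at infinity. Agafonov \cite{A2} found the order of growth along lines parallel to the diagonal of the square grid, and noted that his method applies to hexagonal patterns. For the orthogonal square grid, Bobenko and Its \cite{BI} proved by nonlinear steepest descent that
\begin{equation}\label{BI}
Z^c_{n,m}=\kappa\,(n+im)^c\Bigl(1+O\Bigl(\frac1{n^2+m^2}\Bigr)\Bigr),
\qquad \kappa=2^{-c}\,\frac{\Gamma(1-c/2)}{\Gamma(1+c/2)} .
\end{equation}

We treat all lattices at once. Let $\Lambda$ be the Riemann surface of the logarithm. A {\it fan} is a finite multiset $X$ of points $\xi_j=e^{i\theta_j}\in\Lambda$, $j=1,\dots,N$, with $|\theta_j-\theta_k|<\pi$ for all $j,k$. It is {\it even} or {\it odd} according to the parity of $N$. Put
$$P_k=\sum_j\xi_j^k,\qquad P=P_1,\qquad \arg P\in[\min\theta_j,\max\theta_j].$$
We write $X\pm\xi$ for adding or removing one copy of $\xi$, and $n_\xi$ for the multiplicity of $\xi$ in $X$. The equations of the discrete power function are
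\begin{equation}\label{cr}
\frac{(Z(X)-Z(X+\xi))\,(Z(X+\xi+\eta)-Z(X+\eta))}
{(Z(X+\xi)-Z(X+\xi+\eta))\,(Z(X+\eta)-Z(X))}=\frac{\xi^2}{\eta^2},
\end{equation}
\begin{equation}\label{con}
cZ(X)=\sum_{\xi}2n_\xi\,\frac{(Z(X+\xi)-Z(X))\,(Z(X)-Z(X-\xi))}{Z(X+\xi)-Z(X-\xi)},
\end{equation}
where the sum runs over the distinct elements of $X$.

\begin{proposition}\label{exist}
There is a unique function $Z$ on fans satisfying (\ref{cr}), (\ref{con}) with $Z(\emptyset)=0$, $Z(\xi)=\xi^c$. Moreover
\begin{equation}\label{edge}
Z(X+\xi)-Z(X)=\xi\,w(X)\,w(X+\xi),
\end{equation}
where $w>0$ on even fans and $|w|=1$ on odd fans.
\end{proposition}

The hexagonal $Z^c$ of \cite{BH,AB} with angles $\alpha_i>0$, $\alpha_1+\alpha_2+\alpha_3=\pi$, is a special case. For $k,l\ge0\ge m$ one has $z_{k,l,m}=Z(X)$, where $X$ consists of $k$ copies of $1$, $-m$ copies of $e^{i\alpha_3}$ and $l$ copies of $e^{i(\alpha_2+\alpha_3)}$. The pattern is the restriction to $|k+l+m|\le1$.

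Let $\mathcal T$ be a {\it rhombic tiling}, that is, a locally finite edge-to-edge tiling of $\mathbb C$ by rhombi with unit sides, and let $0$ be a vertex. Each vertex $v\neq0$, with a chosen value of $\arg v$, determines a fan $X(v)$ with $P=v$ (Lemma \ref{tracks}). The vertex is called even or odd according to its fan; $0$ is even.

\begin{definition}
Cut each rhombus along the diagonal joining its even vertices. The map $Z^c$ on $\mathcal T$ is given by $v\mapsto Z(X(v))$ and is affine on each of the resulting triangles.
\end{definition}

This map is multivalued and acquires the factor $e^{2\pi ic}$ around $0$. Its natural target is the Euclidean cone $\mathcal C_c$ of total angle $2\pi c$.

\begin{definition}
Let $r$ be a positive function on the even vertices. Replace each rhombus, with even vertices $x,y$, by the kite with sides $r(x),r(y)$ and with the same angles at the odd vertices. We call $r$ a circle pattern of type $(\mathcal T,c)$ if the angles of the kites add up to $2\pi c$ at $0$ and to $2\pi$ at the other even vertices. The pattern is complete if the surface glued from the kites is metrically complete.
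\end{definition}

The even vertices are the centers of circles of radii $r$, and the odd vertices are their intersection points. Kites need not be convex. Our main result is the following.

\begin{theorem}\label{main}
Let $0<c<2$.
\begin{itemize}
\item[(i)] For every fan with $|P|\ge1$ one has $|P_3|\le3|P|$ and
\begin{equation}\label{asym}
Z(X)=\kappa P^c\Bigl(1+\frac{c(1-c^2)}{24}\,\frac{P_3}{P^3}+\frac{c(1-\tilde c^{\,2})}{8|P|^2}+O(|P|^{-3})\Bigr),
\end{equation}
where $\tilde c=2-c$ for even and $\tilde c=c$ for odd $X$. The implied constant depends only on $c$.
\item[(ii)] For every rhombic tiling $\mathcal T$, the map $Z^c$ is a homeomorphism of $\mathbb C$ onto $\mathcal C_c$. It takes the rhombi to the kites of a complete circle pattern of type $(\mathcal T,c)$ with radii $w$.
\item[(iii)] If the angles of $\mathcal T$ are bounded away from $0$, then every complete circle pattern of type $(\mathcal T,c)$ is a constant multiple of $w$.
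\end{itemize}
\end{theorem}

\begin{corollary}\label{hex}
The hexagonal $Z^c$ is embedded in the plane. With $P=k+le^{i(\alpha_2+\alpha_3)}-me^{i\alpha_3}$ one has $z_{k,l,m}=\kappa P^c(1+O(|P|^{-2}))$ as $|P|\to\infty$, uniformly in the angles.
\end{corollary}

Part (i) extends (\ref{BI}) to any number of edge directions and to arbitrary, even degenerating, angles. As far as we know, the correction terms are new already for the square grid. In part (ii) we claim as new only the passage to arbitrary tilings. Part (iii) covers all quasicrystallic tilings and all $c\in(0,2)$, and assumes neither convexity of the kites nor embeddedness of the competing pattern.

In Section \ref{sJump} the monodromy problem is reduced to a scalar jump problem, which Hilbert's inequality makes contractive. This replaces both the Painlev\'e analysis of \cite{AB} and the steepest descent of \cite{BI}. Parts (i), (ii) and (iii) are proved in Sections \ref{sAs}, \ref{sEmb} and \ref{sRig}.

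\section{Discrete $Z^c$ via a scalar jump problem}\label{sJump}

Put
$$\nu=\frac{c-1}2\in\Bigl(-\frac12,\frac12\Bigr),\qquad \sigma=\sin\pi\nu,\qquad
B_X(z)=\prod_j\frac{1-\xi_jz}{1+\xi_jz}.$$
Let $\Sigma\subset\Lambda$ be the sector $|\arg z|\le\pi$. For $f$ holomorphic on a neighborhood of $\Sigma$ and $t>0$ write
$$[f](t)=\frac{f(te^{i\pi})-f(te^{-i\pi})}{2i}.$$
The norm $\|\cdot\|$ is that of $L^2(0,\infty)$.

\begin{lemma}\label{hilbert}
Let $\phi$ be holomorphic on $\Sigma$, with $\phi=O(|z|^{-|\nu|})$ at $0$ and $\phi=O(|z|^{|\nu|-1})$ at $\infty$. If $[\phi]=m\phi+h$ with $|m(t)|\le|\sigma|$, then $\|\phi\|\le\|h\|/(1-|\sigma|)$.
\end{lemma}
{\it Proof:} Cauchy's formula gives $\phi(s)=-\frac1\pi\int_0^\infty\frac{[\phi](t)}{t+s}\,dt$ for $s>0$. By Hilbert's inequality \cite[Theorem 316]{HLP}, the operator with kernel $1/(\pi(t+s))$ has norm at most $1$ on $L^2(0,\infty)$. Hence $\|\phi\|\le|\sigma|\,\|\phi\|+\|h\|$, and $\|\phi\|$ is finite. Q.E.D.

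\begin{proposition}\label{wave}
For every fan $X$ there is a unique pair of functions on $\Lambda$ of the form
\begin{equation}\label{form}
\chi_X^\pm(z)=\frac{z^{\mp\nu}p^\pm(z^2)-z^{1\pm\nu}q^\pm(z^2)}{\prod_j(1-\xi_jz)},\qquad p^\pm(0)=1,
\end{equation}
with polynomials $p^\pm,q^\pm$, which are holomorphic at the points $\bar\xi_j=e^{-i\theta_j}$ and satisfy
\begin{equation}\label{inf}
\chi_X^\pm(z)\sim w^{\pm1}z^{\mp(-1)^N\nu},\qquad z\to\infty,
\end{equation}
for some $w=w(X)\ne0$. One has $w>0$ for even and $|w|=1$ for odd $X$, and
\begin{equation}\label{refl}
\chi_X^+(z)=w\,\overline{\tilde\chi(1/\bar z)},
\end{equation}
where $\tilde\chi$ is the function $\chi_X^+$ for the exponent $\tilde c$ of Theorem \ref{main}.
\end{proposition}
{\it Proof:} If all $|\theta_j|<\pi$, such functions are holomorphic on $\Sigma$. Termwise inspection of (\ref{form}) shows that they satisfy
\begin{equation}\label{jump}
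[\chi^\pm]=\mp\sigma B_X\chi^\pm .
\end{equation}
The substitution
\begin{equation}\label{rot}
\chi^\pm(z)\mapsto e^{\pm i\nu\gamma}\chi^\pm(e^{i\gamma}z)
\end{equation}
turns a solution for $X$ into one for $e^{i\gamma}X$. It multiplies $w$ by $1$ for even and by $e^{2i\nu\gamma}$ for odd $X$, and it preserves (\ref{refl}). So we may assume that all arguments lie in $(-\pi/2,\pi/2)$.

{\it Uniqueness.} Let $\mathcal E^\pm$ be the space of holomorphic solutions of (\ref{jump}) on $\Sigma$ that are $O(|z|^{-|\nu|})$ at $0$ and $O(|z|^{|\nu|})$ at $\infty$. Suppose $\chi\in\mathcal E^\pm$ vanishes at $\bar\xi=e^{-i\theta}$ with $|\theta|<\pi/2$. Then $\phi=\chi/(1-\xi z)$ satisfies $[\phi]=\mp\sigma B_{X+\xi}\phi$, and $|B_{X+\xi}|\le1$ on $(0,\infty)$. By Lemma \ref{hilbert}, $\chi=0$. Thus nonzero elements of $\mathcal E^\pm$ have no such zeros, and $\dim\mathcal E^\pm\le1$. The normalization $\chi^\pm\sim z^{\mp\nu}$ at $0$ gives uniqueness.

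{\it Existence.} Start with $\chi_\emptyset^\pm=z^{\mp\nu}$. By the previous step $u=\chi_X^+(\bar\xi)/\chi_X^-(\bar\xi)$ is finite and nonzero. Set
\begin{equation}\label{lax}
\chi^\pm_{X+\xi}=\frac{\chi_X^\pm-u^{\pm1}\xi z\,\chi_X^\mp}{1-\xi z}.
\end{equation}
These functions have the form (\ref{form}), and the numerators vanish at $\bar\xi$. Since $2|\nu|<1$, we have $\chi^\pm_{X+\xi}\sim u^{\pm1}\chi^\mp_X$ at $\infty$. This is (\ref{inf}) with
\begin{equation}\label{uw}
w(X+\xi)=u/w(X).
\end{equation}
The recursion also shows that everything depends smoothly on $c$ and on the $\theta_j$, and that $c\mapsto2-c$ interchanges $\chi^+$ and $\chi^-$.

{\it Reality.} Let $f^*(z)=\overline{f(1/\bar z)}$. Since $B_X^*=(-1)^NB_X$, the function $(\chi^+)^*$ lies in $\mathcal E^-$ for even and in $\mathcal E^+$ for odd $N$. Comparison at $0$ gives $(\chi^+)^*=\bar w\tilde\chi$, which is (\ref{refl}). Comparison at $\infty$ then gives $\bar w=w$ for even and $\bar ww=1$ for odd $N$. In the even case $w$ is continuous in $c$, nonzero, and equal to $1$ at $c=1$, so it is positive. Q.E.D.

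\medskip\noindent
{\it Proof of Proposition \ref{exist}:} Define $Z(X)=q^+(0)$. By (\ref{lax}), $Z(X+\xi)=Z(X)+\xi u$. Together with (\ref{uw}) this is (\ref{edge}), which implies (\ref{cr}). Clearly $Z(\emptyset)=0$ and $Z(\xi)=\xi^c$. By (\ref{rot}) and uniqueness,
\begin{equation}\label{sym}
Z(e^{i\gamma}X)=e^{ic\gamma}Z(X),\qquad Z(\bar X)=\overline{Z(X)} .
\end{equation}
Write (\ref{cr}) for the fan $X-\xi_j$ with $\xi=\xi_j$, and take the logarithmic derivative with respect to $\arg\eta$ at $\eta=\xi_j$. The result is
$$\frac{\partial Z(X)}{\partial\theta_j}\Bigl(\frac1{Z(X+\xi_j)-Z(X)}+\frac1{Z(X)-Z(X-\xi_j)}\Bigr)=2i .$$
By (\ref{sym}), $\sum_j\partial Z/\partial\theta_j=icZ$, and (\ref{con}) follows. Finally, (\ref{con}) determines $Z$ successively on fans with one direction, and (\ref{cr}) determines it on all others. Q.E.D.

\medskip\noindent
{\bf Remark.} Formula (\ref{lax}) is the Lax representation of \cite{BH,AB}, and $w$ is the Hirota variable of \cite{BMS}. A relation of $Z^c$ to orthogonal polynomials, close to (\ref{form}), appears in \cite{BI}. Jump conditions that couple $z$ with $-z$ as in (\ref{jump}) are familiar from the $O(n)$ matrix model \cite{EZ}.

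\section{Asymptotics. Comparison with Bessel functions}\label{sAs}

For $c=1$ one has $Z=P$, so let $c\ne1$. By (\ref{sym}) we may assume $\arg P=0$ and $P\ge1$. Then all $\theta_j$ lie in $(\gamma-\pi,\gamma)$ for some $\gamma\in(0,\pi)$, so (\ref{jump}) holds. Write $B=B_X$, $\chi=\chi^+_X$ and $B_0(t)=e^{-2Pt}$. Except in expansions at $z=0$ and $z=\infty$ for a fixed fan, all implied constants in this section depend only on $c$.

The $\xi_j$ need not lie in the right half-plane, so individual factors of $B$ may be large. The next lemma shows that their product is small nevertheless.

\begin{lemma}\label{blaschke}
One has $|P_{2k+1}|\le(2k+1)P$ and
\begin{equation}\label{B0}
|B(t)|\le\exp\Bigl(-\frac{2Pt}{1+t^2}\Bigr),\qquad t>0 .
\end{equation}
For $0<t\le1$,
\begin{align}
B-B_0&=O(Pt^3e^{-Pt}),\label{B1}\\
B-B_0&=-\tfrac23P_3t^3B_0+O\bigl((Pt^5+P^2t^6)e^{-Pt}\bigr).\label{B2}
\end{align}
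\end{lemma}
{\it Proof:} For $\omega=e^{i(\gamma-\pi/2)}$ we have $|\xi_j^2+\omega^2|=2\,{\rm Re}(\xi_j\bar\omega)$. Hence $|P_{k+2}+\omega^2P_k|\le2P$, and the first claim follows by induction.

Let $t\ne1$, $\tau=2t/(1+t^2)$ and $\psi(x)={\rm artanh}(\tau x)-\tau x$. Then
$$-\log|B(t)|=\tau P+\sum_j\psi(\cos\theta_j).$$
The function $\psi$ is odd and increasing. Therefore $\psi(\cos\theta)/\sin\theta$ is $\pi$-periodic and decreases on $(0,\pi)$. Considering $\theta>0$, $\theta=0$ and $\theta<0$ separately, we get
$$\psi(\cos\theta)\ge\frac{\psi(\cos\gamma)}{\sin\gamma}\,\sin\theta,\qquad\gamma-\pi<\theta<\gamma .$$
Since $\sum\sin\theta_j=0$, this proves (\ref{B0}), at $t=1$ by continuity.

In particular $|B|,B_0\le e^{-Pt}$ for $t\le1$, which gives (\ref{B1}) and (\ref{B2}) for $t\ge1/2$. For $t\le1/2$ we have $B=B_0e^y$ with
$$y=-2\sum_{k\ge1}\frac{P_{2k+1}t^{2k+1}}{2k+1}=-\tfrac23P_3t^3+O(Pt^5).$$
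It remains to use $|e^y-1|\le|y|\max(1,|e^y|)$ and $|e^y-1-y|\le|y|^2\max(1,|e^y|)$. Q.E.D.

\medskip
As in \cite{BI}, the model solution is a Bessel function. Let $a=c/2$ and
$$k_a(x)=\ell_a\sqrt{2x/\pi}\;e^xK_a(x),\qquad \ell_a=\frac{2^{1/2-a}\sqrt\pi}{\Gamma(a)},\qquad
\chi_0(z)=P^\nu k_a(Pz).$$
The standard expansions of $K_a$ on $\Sigma$ are
\begin{align*}
k_a(x)&=x^{-\nu}+x^{1-\nu}-\kappa x^{1+\nu}+O(|x|^{2-|\nu|}),&&x\to0,\\
k_a(x)&=\ell_a+O(1/|x|),&&x\to\infty .
\end{align*}
The identity $K_a(xe^{i\pi})+K_a(xe^{-i\pi})=2\cos(\pi a)K_a(x)$ gives $[\chi_0]=-\sigma B_0\chi_0$. We also note that
\begin{equation}\label{ell}
\ell_a/\ell_{1-a}=\ell_a^2/\sin\pi a=c\kappa .
\end{equation}
By (\ref{form}), the terms $z^{-\nu}$ and $Pz^{1-\nu}$ of $\chi$ and $\chi_0$ coincide, so that
\begin{equation}\label{diff}
\chi-\chi_0=(\kappa P^c-Z)z^{1+\nu}+O(|z|^{2-|\nu|}),\qquad z\to0 .
\end{equation}

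\begin{lemma}\label{pair}
The following identity holds:
\begin{equation}\label{pairing}
Z-\kappa P^c=-\frac{\cot\pi a}\pi\int_0^\infty(B-B_0)\,\chi\chi_0\,\frac{dt}{t^2}.
\end{equation}
\end{lemma}
{\it Proof:} For $0\le\arg z\le\pi$ let $W(z)=\chi(z)\chi_0(ze^{-i\pi})-\chi_0(z)\chi(ze^{-i\pi})$. The jump conditions give
$$W(t)+W(te^{i\pi})=-2i\sigma(B-B_0)\chi\chi_0 .$$
By (\ref{diff}), $W=2\cos(\pi\nu)(\kappa P^c-Z)z+o(z)$ at $0$. At infinity $W=O(|z|^{|\nu|})$. Integrate $W\,dz/z^2$ around a large upper half-annulus and use $\tan\pi\nu=-\cot\pi a$. Q.E.D.

\medskip\noindent
{\it Proof of Theorem \ref{main}(i):} {\it The leading term.} Put $\phi=(\chi-\chi_0)/z$ and $h=(B-B_0)\chi_0/t$. Then $[\phi]=\sigma B\phi+\sigma h$. By (\ref{diff}), (\ref{inf}) and (\ref{B0}), Lemma \ref{hilbert} applies. We have $|k_a(x)|\le C(1+x^{-|\nu|})$ for $x>0$. Use (\ref{B1}) on $(0,1)$, and the bound $|B|,B_0\le e^{-P/t}$ on $(1,\infty)$. This gives
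\begin{equation}\label{norms}
\|h\|_{L^2(0,1)}=O(P^{\nu-3/2}),\qquad \|h\|=O(P^{\nu-1/2}),\qquad \|\phi\|=O(P^{\nu-1/2}),
\end{equation}
and also $\int_0^\infty|h\chi_0|\,dt/t=O(P^{2\nu-1})$. The integrand in (\ref{pairing}) is $h\chi_0/t+h\phi$. Hence
\begin{equation}\label{first}
Z=\kappa P^c+O(P^{c-2}).
\end{equation}

Adding the vector $1$ to $X$ gives a fan with sum $P+1$. Applying (\ref{first}) to both fans, we find that the product of their values of $w$ is $c\kappa P^{c-1}(1+O(1/P))$. One factor is positive and the other is unimodular, so
\begin{equation}\label{wasym}
w(X)=\begin{cases}c\kappa P^{c-1}(1+O(1/P)),&X\text{ even},\\ 1+O(1/P),&X\text{ odd}.\end{cases}
\end{equation}

{\it The correction.} Let $I_1$ and $I_2$ be the parts of the integral in (\ref{pairing}) over $(0,1)$ and $(1,\infty)$. Put $b=\tilde c/2$ and $\tilde\nu=b-1/2$. We use the integrals \cite[6.576.4, 6.621.3]{GR}
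$$\int_0^\infty xe^{-2x}k_a^2\,dx=\ell_a^2\,\frac{\pi(1-c^2)}{16\cos\pi a},\qquad
\int_0^\infty e^{-2x}k_b\,dx=\ell_b\,\frac{\pi(1-\tilde c^{\,2})}{8\cos\pi b}.$$
By (\ref{norms}), the term $h\phi$ contributes $O(P^{c-3})$ to $I_1$. Then (\ref{B2}) gives
$$I_1=-P_3P^{c-3}\,\ell_a^2\,\frac{\pi(1-c^2)}{24\cos\pi a}+O(P^{c-3}).$$

In $I_2$ substitute $t=1/s$, so that $dt/t^2$ becomes $ds$ on $(0,1)$. By $B^*=(-1)^NB$, (\ref{B1}) and (\ref{refl}), the three factors are
\begin{align*}
(B-B_0)(1/s)&=(-1)^Ne^{-2Ps}+O(Ps^3e^{-Ps}),\\
\chi(1/s)&=w\,\bigl(P^{\tilde\nu}k_b(Ps)+s\,\overline{\tilde\phi(s)}\bigr),\\
\chi_0(1/s)&=P^\nu\ell_a\,(1+O(s/P)).
\end{align*}
Here $\tilde\phi$ is the function $\phi$ for the exponent $\tilde c$. The first factor is $O(e^{-Ps})$, and $\int_0^1se^{-Ps}|\tilde\phi|\,ds=O(P^{\tilde\nu-2})$ by (\ref{norms}). Therefore
$$I_2=(-1)^Nw\,\ell_aP^{\nu+\tilde\nu-1}\Bigl(\int_0^\infty e^{-2x}k_b\,dx+O(1/P)\Bigr).$$
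For both parities $(-1)^N\cos\pi b=-\cos\pi a$, and by (\ref{wasym}) and (\ref{ell}) also $wP^{\tilde\nu}\ell_b=P^\nu\ell_a(1+O(1/P))$. Thus
$$I_2=-P^{c-2}\,\ell_a^2\,\frac{\pi(1-\tilde c^{\,2})}{8\cos\pi a}+O(P^{c-3}).$$
Substituting $I_1+I_2$ into (\ref{pairing}) and using (\ref{ell}), we obtain (\ref{asym}). Q.E.D.

\section{Euclidean description of the patterns. Embeddedness}\label{sEmb}

We first attach fans to vertices. Results of this kind are known \cite{K,BMS,DS}; we give a proof that needs no assumption on the angles.

A {\it track} \cite{KS} is a bi-infinite chain of rhombi glued along edges parallel to one unit vector $\xi$. We identify it with its midline $T$. Take linear coordinates $s\xi+s'\xi'$, with any $\xi'$ not parallel to $\xi$. Then $s'$ is strictly monotone along $T$, and both ends of $T$ go to infinity. So $T$ is the finite part of the graph $s=g(s')$ of a continuous function $g:\mathbb R\to[-\infty,\infty]$. Its sides $T^\pm=\{\pm(s-g(s'))>0\}$ satisfy
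\begin{equation}\label{mono}
T^\pm\pm t\xi\subset T^\pm,\qquad t\ge0 .
\end{equation}
An edge leading from $T^-$ to $T^+$ is the vector $\xi$. Changing the sign of $\xi$ interchanges the sides.

Let $T'$ be a track whose vector $\xi'$ is not parallel to $\xi$, and run along $T$ with $s'$ increasing. One meets $T'$ only at centers of common rhombi, moving in the direction $\xi'$, and so always passes from $T'^-$ to $T'^+$. In particular $T$ and $T'$ cross at most once. Distinct tracks with parallel vectors are disjoint.

Orient every track so that $0\in T^-$. For a vertex $v$, let $X(v)$ consist of the vectors of the tracks with $v\in T^+$. Following a path from $0$ to $v$, we see that $X(v)$ is finite and has sum $v$. By (\ref{mono}), none of its vectors points in the direction $-v$. We choose their arguments in $(\arg v-\pi,\arg v+\pi)$.

\begin{lemma}\label{tracks}
$X(v)$ is a fan.
\end{lemma}
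{\it Proof:} We start with a claim about arbitrarily oriented tracks $T,T'$ with non-parallel vectors $\xi,\xi'$:
\begin{equation}\label{cone}
x\in T^-\cap T'^-,\ \ v\in T^+\cap T'^+\quad\Longrightarrow\quad x-v\notin\mathbb R_{\ge0}\,\xi+\mathbb R_{\ge0}\,\xi' .
\end{equation}
Suppose $x-v=s_0\xi+s_0'\xi'$ with $s_0,s_0'\ge0$, and center the coordinates at $v$. Then $g(0)<0$ and $g(s_0')>s_0$. So there are $0<s_1'\le s_2'<s_0'$ with $g(s_1')=0$ and $g(s_2')=s_0$. By (\ref{mono}), the first of these points of $T$ lies in $T'^+$ and the second in $T'^-$. This is the wrong direction of crossing, and (\ref{cone}) is proved.

If two arguments in $X(v)$ differed by more than $\pi$, then $-v$ would lie in the cone spanned by the two vectors. This contradicts (\ref{cone}) with $x=0$.

It remains to exclude tracks $T,T'$ with $\xi'=-\xi$. They are disjoint and both separate $0$ from $v$, so we may assume $T'^+\subset T^+$. By (\ref{mono}), the line $L=v+\mathbb R\xi$ lies in $T^+$. Let $x_k$, $k\in\mathbb Z$, be the consecutive vertices along the negative side of $T$. They lie on one side of $L$, and we number them so that their distance to $L$ decreases.

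The tracks $T_k$ crossing the edges $[x_k,x_{k+1}]$ are distinct. Hence for large $k$ the track $T_k$ separates $x_0$ neither from $v$ nor from $x_k$. It therefore separates $x_{k+1}$ from $v$, and its vector towards the side of $v$ is $\eta=x_k-x_{k+1}$. Both $\eta$ and $x_{k+1}-v$ point away from $L$ to the same side. So $x_{k+1}-v$ lies in the cone spanned by $\eta$ and one of $\xi,\xi'$. Since $x_{k+1}\in T^-\subset T'^-$, this contradicts (\ref{cone}). Q.E.D.

\medskip\noindent
{\it Proof of Theorem \ref{main}(ii):} Write $F$ for the map $Z^c$. The vertices of a rhombus have fans $X$, $X+\xi$, $X+\eta$, $X+\xi+\eta$. The rhombus lies in the convex sector spanned by the last of these, so the arguments are consistent with a continuous branch of $\arg z$ on it. By (\ref{edge}),
$$F(x)-F(y)=(x-y)\,w(x)\,w(y)$$
on every edge. Each triangle has one odd vertex $y$. Its two sides at $y$ are rotated by the same factor $w(y)$ and stretched by positive factors $w(x)$. Hence $F$ preserves the orientation of the triangle and its angle at $y$, and it takes rhombi to the kites with radii $w$. It follows that $\arg(F-F(z_0))$ increases along small circles around any $z_0\ne0$. Thus $F$ has positive local degree at $z_0$.

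By (\ref{sym}), the function $\Phi=z^{-c}F$ is single-valued on $\mathbb C\setminus\{0\}$. By (\ref{first}) it tends to $\kappa$ at infinity, so its winding number on large circles is $0$. On a small circle around $0$ it does not vanish, for any $c$. Its winding number there is continuous in $c$ and equals $0$ at $c=1$, so it is also $0$. All zeros of $\Phi$ are isolated and have positive degree. Hence there are none, and $\Phi$ has a single-valued logarithm.

The map $G=z\Phi^{1/c}$, $G(0)=0$, is continuous on $\mathbb C$ and vanishes only at $0$. It has positive local degree at all other points, and $G\sim\kappa^{1/c}z$ at infinity. Therefore it takes every value exactly once. Being proper, it is a homeomorphism of $\mathbb C$. So $F=G^c$ is a homeomorphism onto $\mathcal C_c$. The surface glued from the kites is then isometric to $\mathcal C_c$, which gives the angle sums and completeness. Q.E.D.

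\medskip\noindent
{\it Proof of Corollary \ref{hex}:} The asymptotics is a case of (\ref{asym}). Put $\xi=e^{i(\alpha_2+\alpha_3)}$. The points $k+l\xi-me^{i\alpha_3}$ with $|k+l+m|\le1$ are the vertices of a rhombic tiling. For $k,l\ge0\ge m$, such a vertex is reached from $0$ by steps $1$, $e^{i\alpha_3}$, $\xi$. No track is crossed twice on the way, so the fan of the vertex is the one described in the introduction.

The line $L=\mathbb R(1-\xi)$ consists of diagonals joining even vertices, and their fans are symmetric with respect to $L$. By (\ref{sym}), $\Phi$ is real on $L\setminus\{0\}$. It is then positive there, since it has no zeros and tends to $\kappa$. So $G$ preserves the two half-planes bounded by $L$. The pattern lies in the closure of one of them, and $G^c$ is injective there because $c\pi<2\pi$. Q.E.D.

\section{Rigidity. End of the proof of the main theorem}\label{sRig}

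Now let the angles of $\mathcal T$ be bounded away from $0$, and hence from $\pi$. Constants may depend on the tiling and on the pattern. Let $\mathcal G$ be the graph formed by the even vertices and the diagonals joining them. It is connected and has bounded degree, and a disc of radius $R\ge1$ meets $O(R^2)$ of its edges.

Let $\varphi$ be the angle at $x$ of the rhombus with diagonal $xy$, and put $\rho=\log r$. By the law of tangents, the kite has at $x$ the angle $\varphi+f_{xy}(\rho(y)-\rho(x))$, where
$$f_{xy}(s)=2\arctan\Bigl(\tan\frac\varphi2\,\tanh\frac s2\Bigr).$$
This function is odd, and $0<f_{xy}'\le f_{xy}'(0)=\tan(\varphi/2)$. Thus a pattern of type $(\mathcal T,c)$ solves the usual radius equation (cf.\ \cite{Bu1})
\begin{equation}\label{rad}
\mathcal N\rho(x):=\sum_{y\sim x}f_{xy}(\rho(y)-\rho(x))=\begin{cases}2\pi(c-1),&x=0,\\0,&x\ne0.\end{cases}
\end{equation}

\begin{lemma}\label{barrier}
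For a complete pattern, $\rho(x)\ge-3\log|x|-C$ for all $x\ne0$.
\end{lemma}
{\it Proof:} Let $\xi_j$ be the edges of $\mathcal T$ at $x$ in counterclockwise order, and let $\varphi_j$ be the angle between $\xi_j$ and $\xi_{j+1}$. Put $d_j=\xi_j+\xi_{j+1}$ and $\tau_j=\tan(\varphi_j/2)$. Since $i\tau_jd_j=\xi_{j+1}-\xi_j$, we have $\sum\tau_jd_j=\sum\tau_jd_j^2=0$. For $\beta(z)=-3\log|z|+|z|^{-1/2}$, Taylor's formula and $f(s)=f'(0)s+O(s^3)$ now give
$$\mathcal N\beta(x)=\tfrac1{16}|x|^{-5/2}\sum_j\tau_j|d_j|^2+O(|x|^{-3}).$$
This is positive for $|x|>R_0$, with some $R_0>2$. By (\ref{rad}) and the monotonicity of $f$, every such $x$ has a neighbor where $\beta-\rho$ is strictly larger.

Suppose that $\beta-\rho$ somewhere exceeds its maximum over $0<|x|\le R_0$. We then obtain an infinite simple path $x_0,x_1,\dots$ along which $\beta-\rho$ increases, so $r(x_n)\le C|x_n|^{-3}$. Hence $\sum r(x_n)<\infty$. In the glued surface, the vertices $x_n$ form a Cauchy sequence without a limit. This contradicts completeness. Q.E.D.

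\medskip\noindent
{\it Proof of Theorem \ref{main}(iii):} Following He \cite{He}, we view $U=\log w-\rho$ as a harmonic function. Let $\Delta$ denote the increment along an edge. Subtracting (\ref{rad}) for $\rho$ from (\ref{rad}) for $\log w$, we get at every vertex
\begin{equation}\label{harm}
\sum_{y\sim x}\mu_{xy}(U(y)-U(x))=0,\qquad \mu=\frac{f(\Delta\log w)-f(\Delta\rho)}{\Delta\log w-\Delta\rho},
\end{equation}
with $\mu=f'(\Delta\rho)$ if the denominator vanishes. The weights are symmetric. By (\ref{wasym}), $\Delta\log w$ is bounded, so
\begin{equation}\label{mu}
0<\mu\le C,\qquad \mu\,|\Delta U|\ge c_0\min(|\Delta U|,1)
\end{equation}
with $c_0>0$.

Suppose $U$ is not constant. After rescaling $r$, it takes both signs. Put $V=\max(U,0)$ and
$$M(R)=\max_{|x|\le R}V(x),\qquad E(R)=\sum\mu\,\Delta U\,\Delta V,$$
where the sum runs over the edges contained in the disc $|z|\le R$. Its terms are nonnegative, and $E(R)>0$ for large $R$. By Lemma \ref{barrier} and (\ref{wasym}), $M(R)=O(\log R)$.

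{\it Upper bound for $E$.} Let $\zeta$ be $1/R$-Lipschitz, equal to $1$ for $|z|\le R$ and to $0$ for $|z|\ge2R$. By (\ref{harm}), $\sum\mu\,\Delta U\,\Delta(\zeta^2V)=0$. On every edge $xy$,
$$\Delta U\,\Delta(\zeta^2V)\ge-V(x)V(y)(\Delta\zeta)^2 .$$
Indeed, if $U>0$ at both ends, the difference of the two sides is $(\Delta(\zeta V))^2$. Otherwise the left side is nonnegative. Hence for $R\ge2$
\begin{equation}\label{up}
E(R)\le CM(3R)^2=O(\log^2R).
\end{equation}

{\it Lower bound for $E$.} Let $R$ be large. By the maximum principle for (\ref{harm}), there are two infinite simple paths starting in $|z|\le R$, with $V\ge M(R)$ on the first and $V=0$ on the second.

Take a circle $|z|=t$, $R+3\le t\le2R-3$, that contains no vertex. Let $\mathcal G_t\subset\mathcal G$ consist of the diagonals of the rhombi meeting this circle. Two rhombi that share a point of the circle share an edge, and hence an even vertex. So $\mathcal G_t$ is connected. It has $O(R)$ edges and meets both paths, so $\sum_{\mathcal G_t}|\Delta V|\ge M(R)$.

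By (\ref{mu}), each edge carries the energy
$$\mu\,\Delta U\,\Delta V\ge c_0\min(|\Delta V|,1)\,|\Delta V| .$$
If the edges with $|\Delta V|\le1$ contribute at least $M(R)/2$ to $\sum_{\mathcal G_t}|\Delta V|$, then by the Cauchy--Schwarz inequality the energy of $\mathcal G_t$ is at least a constant times $M(R)^2/R$. Otherwise it is at least $c_0M(R)/2$, which gives the same bound because $M(R)=O(\log R)$.

We can choose at least $R/6$ such circles with radii more than $4$ apart. Their graphs are disjoint and lie in $R<|z|\le2R$. Together with (\ref{up}), this gives
$$E(2R)\ge E(R)+c_1M(R)^2\ge(1+c_2)\,E(R/3)$$
with $c_1,c_2>0$. So $E$ grows at least like a positive power of $R$, contrary to (\ref{up}). Hence $U$ is constant. Q.E.D.

\section{Concluding remarks}

\subsection{Sharpness}

For the fan consisting of $2n+1$ copies of $1$, constraint (\ref{con}) gives $Z=\prod_{k=1}^n\frac{2k+c}{2k-c}$. By Stirling's series,
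$$Z=\kappa P^c\Bigl(1+\frac{c(1-c^2)}{6P^2}+\dots\Bigr),$$
in agreement with (\ref{asym}). So for $c\ne1$ the relative error $O(|P|^{-2})$ of the leading term cannot be improved.

Since $|f_{xy}|<\varphi$, equation (\ref{rad}) at $x=0$ forces $0<c<2$. Theorem \ref{main} therefore lists all complete patterns with at most one cone point, placed at the center of a circle, on a tiling with angles bounded away from $0$. Completeness cannot be dropped: for $c=1$, every linear function $\rho$ solves (\ref{rad}) on the square grid.

\subsection{Cases not covered}

The constant in Lemma \ref{hilbert} blows up as $c\to0$ and $c\to2$, so our estimates do not extend directly to the limiting patterns $\rm Log$ and $Z^2$. We do not know whether part (iii) remains true without the assumption on the angles.

\end{document}
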